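\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lag}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}

\title[Relaxation of quasistatic droplets]{Global solutions and relaxation to round drops for a quasistatic contact line model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a liquid drop of fixed volume whose profile stays in equilibrium while its contact line moves with a velocity determined by the contact angle. For every bounded open initial region, in every dimension and for general monotone velocity laws, we construct a global generalised viscosity solution. It coincides with the smooth solution as long as the latter exists, and it relaxes to finitely many equal round drops. Convergence to equilibrium was previously known under geometric or regularity assumptions which exclude changes of topology. Each time step of the construction is a one-phase Bernoulli problem for the height, in which a superlevel set of the previous profile is wetted at no cost. The scheme is thus irreversible up to a linear drift, and this yields a Harnack inequality which takes the place of all geometric assumptions.
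\end{abstract}

\maketitle
\tableofcontents

\renewcommand{\theequation}{I.\arabic{equation}}
\section*{Introduction}

De Giorgi's Minimizing Movements \cite{DG} continue an evolution of sets past its singularities by solving one minimum problem at each time step. The model example is the scheme for mean curvature flow of \cite{ATW,LS}, whose volume preserving version approaches unions of equal balls in low dimensions \cite{JN}. Less is known when the energy depends on the set through a Dirichlet problem, as in \cite{BBL,CL}. The energy then controls no perimeter, and a sequence of domains may converge to a capacitary measure rather than to a domain.

This paper concerns one such evolution, the quasistatic model for a thin drop on a flat substrate, which goes back to Greenspan \cite{Gr}; see also \cite{Gl}. The height $u$ of the drop and the wetted region $\Omega_t=\{u(\cdot,t)>0\}\subseteq\R^d$ obey
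\begin{equation}\label{eq:model}
\begin{cases}
-\Delta u=\lambda(t)&\text{in }\Omega_t,\\
\int u(x,t)\,dx=1,\\
V=F(|\nabla u|)&\text{on }\partial\Omega_t.
\end{cases}
\end{equation}
Here $V$ is the outer normal velocity, $\lambda$ is the multiplier of the volume constraint, and $F$ is increasing with $F(1)=0$. Common choices are $F(s)=s^p-1$ with $p=1,2,3$. Smooth solutions dissipate the energy $J(\Omega_t)=\int|\nabla u|^2\,dx+|\Omega_t|$:
\begin{equation}\label{eq:formal}
\frac{d}{dt}J(\Omega_t)=-\int_{\partial\Omega_t}F(|\nabla u|)\,(|\nabla u|^2-1)\,d\mathcal H^{d-1}.
\end{equation}
By Serrin's theorem \cite{Se} smooth equilibria are unions of balls, so every drop is expected to become round. The obstacles are that drops merge and split, and that the multiplier destroys the comparison principle.

Local well-posedness for smooth data is proved in \cite{EG}. Glasner and Kim \cite{GK} construct viscosity solutions under a geometric restriction on the free boundary. Grunewald and Kim \cite{GrK} obtain global weak solutions by time discretisation, with barrier properties that hold in the limit in a modified sense. As for the long-time behaviour, Feldman and Kim \cite{FK} prove global existence and convergence to equilibrium for a class of star-shaped data in which the topology cannot change, and Feldman \cite{Fe} proves exponential convergence of solutions which remain regular. To our knowledge, it was open whether a general initial region gives rise to a global solution which extends the smooth one and approaches equilibrium.

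We answer this question affirmatively. Starting from any bounded open set, we construct a family of open sets $\Omega_t$ for which the first two lines of \eqref{eq:model} hold at every positive time, and the third holds in a generalised viscosity sense (Theorem~\ref{thm:existence}). The drop approaches a configuration of $N$ equal round drops, with $N$ independent of time (Theorem~\ref{thm:asymptotics}). Moreover, every generalised solution agrees with the smooth one while the latter exists (Theorem~\ref{thm:uniqueness}). The limits of these statements are described in Remark~\ref{rmk:limits}.

Our starting point is the treatment of quasistatic debonding by Maggiorelli, Riva and Tolotti \cite{MRT}. They run the scheme on functions, minimising an Alt--Caffarelli functional \cite{AC} whose cost vanishes on the region already debonded. Irreversibility and a Helly argument then produce an evolution of open sets, and no capacitary measure appears. A drop can recede, so this monotonicity fails for \eqref{eq:model}. However, $\partial_tu=|\nabla u|F(|\nabla u|)$ is bounded from below on the contact line. This suggests that, in a step of length $\tau$, the region where the previous height exceeds $\tau$ may be declared free of charge without changing the limit equation. We prove that this is so, and that the torsion functions $w=u/\lambda$ of the resulting scheme satisfy
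\begin{equation}\label{eq:H}
w(x,t)\ge w(y,s)-C(t-s)-C\,\frac{|x-y|}{t-s}\qquad\text{for }s<t.
\end{equation}
This Harnack inequality plays the role that irreversibility has in \cite{MRT}.

The functional formulation also settles the asymptotics without any regularity theory for the contact line. Comparing the profile with a sup-convolution and with a dilation of itself, we show that slow dissipation forces $|\nabla u|\le1$ and a Pohozaev inequality, up to small errors. These are exactly the two inputs of Weinberger's proof \cite{We} of Serrin's theorem.

Several other ingredients are borrowed. The signed distance enters the scheme as in \cite{ATW,LS}, and as in \cite{CL,GrK} for Bernoulli flows. The confinement of the drop by reflections adapts an idea of \cite{FK}, and the viscosity inequalities are derived by the method of \cite{BS}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} contains the notation and some comparison results for a volume-constrained Bernoulli problem. Generalised solutions are defined in Section~\ref{sec:setting}, where the main theorems are stated. In Section~\ref{sec:properties} we prove uniqueness in the smooth regime, a compactness lemma and a rigidity lemma. In Section~\ref{sec:construction} we construct the solution and study its long-time behaviour.

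\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Notations and preliminaries}\label{sec:prelim}

Integrals are taken over $\R^d$ unless otherwise stated, and $\omega_d=|B_1|$. The upper and lower semicontinuous envelopes of a function $f$ are $f^*$ and $f_*$. The signed distance from a set $U$ is $\sd_U=\dist(\cdot,U)-\dist(\cdot,U^c)$. The slice at time $t$ of a subset $E$ of space-time is denoted by $E_t$.

Let $U\neq\emptyset$ be bounded and open. Its torsion function $w_U\in H^1_0(U)$ solves $-\Delta w_U=1$ in $U$. We take the representative which is smooth in $U$ and zero outside, so that $U=\{w_U>0\}$. We recall that $w_U$ increases with $U$, that $\Delta w_U\ge-1$ in $\R^d$, and that $\int|\nabla w_U|^2=\int w_U$. We set
\[
\lambda_U=\Big(\int w_U\Big)^{-1},\qquad u_U=\lambda_Uw_U,\qquad J(U)=\lambda_U+|U|.
\]
Thus $\int u_U=1$ and $\int|\nabla u_U|^2=\lambda_U$.

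\subsection{Minimisers of a volume-constrained one-phase functional}
Let $Q\colon\R^d\to[0,\infty)$ be Borel and locally bounded, with $Q(x)\to\infty$ as $|x|\to\infty$. For non-negative $v\in H^1(\R^d)\cap L^1(\R^d)$ put $D(v)=\int|\nabla v|^2$ and $q(v)=\int_{\{v>0\}}Q$, and consider
\begin{equation}\label{eq:AC}
\min\Big\{D(v)+q(v):\ v\ge0,\ \int v=1\Big\}.
\end{equation}
An admissible $u$ is a \emph{$\delta$-minimiser} if its value exceeds the infimum by at most $\delta\ge0$. In that case we write $\lambda=D(u)$ and $\Lag(v)=D(v)-2\lambda\int v$, so that $\Lag(u)=-\lambda$. Comparing $u$ with $v/m$, where $m=\int v$, and using $m^2\ge2m-1$, we obtain
\begin{equation}\label{eq:lagrange}
\Lag(u)\le\Lag(v)+\Big(\int v\Big)^2\big(q(v)-q(u)+\delta\big)\qquad\text{whenever }v\ge0,\ q(v)<\infty.
\end{equation}
The next three lemmas adapt standard arguments for the one-phase problem, see \cite{AC,Ve}.

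\begin{lemma}\label{lem:min}
The set of minimisers of \eqref{eq:AC} is non-empty and compact in $L^1$. Every minimiser $u$ is bounded and continuous, satisfies $\Delta u\ge-\lambda$ with equality in $\{u>0\}$, and is positive on every open set where $Q$ vanishes. Moreover, let $B$ be a ball and let $\phi\in H^1(B)$ satisfy $\Delta\phi\ge-\lambda$ and $\psi:=(\phi-u)^+\in H^1_0(B)$. Then
\begin{equation}\label{eq:below}
\int_B|\nabla\psi|^2\le\Big(1+\int_B\psi\Big)^2\int_{B\cap\{u=0<\phi\}}Q.
\end{equation}
\end{lemma}

\begin{proof}
An admissible sequence on which $D+q$ is bounded is bounded in $H^1$ by the Gagliardo--Nirenberg inequality. It is tight in $L^1$, since
\[
\int_{B_R^c}v\le\|v\|_{L^2}\Big(q(v)/\inf_{B_R^c}Q\Big)^{1/2}.
\]
As $q$ is lower semicontinuous under a.e.\ convergence, the first claim follows.

Testing \eqref{eq:lagrange} with $(u-\eps\zeta)^+$, where $0\le\zeta\in C_c^\infty$, and letting $\eps\to0$ gives $\Delta u\ge-\lambda$. Hence $u$ is bounded, by the mean value inequality. For $v=u+\psi$ we have
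\[
\Lag(v)-\Lag(u)=-\int_B|\nabla\psi|^2+2\int_B(\nabla\phi\cdot\nabla\psi-\lambda\psi)\le-\int_B|\nabla\psi|^2,
\]
so \eqref{eq:lagrange} yields \eqref{eq:below}.

Let now $\phi$ solve $-\Delta\phi=\lambda$ in a ball $B$ of radius $r\le1$, with $\phi=u$ on $\partial B$. Then $\phi\ge u$, and \eqref{eq:below} gives $\int_B|\nabla(\phi-u)|^2\le Cr^d$, locally uniformly in the centre. The usual Campanato iteration shows that $u$ is locally H\"older continuous. The equation in the open set $\{u>0\}$ follows by testing \eqref{eq:lagrange} with $u+\eps\zeta$, for $\zeta\in C_c^\infty(\{u>0\})$. Finally, if $Q=0$ in $B$, then \eqref{eq:below} with $\phi=\lambda w_B$ gives $u\ge\lambda w_B>0$ in $B$.
\end{proof}

\begin{lemma}\label{lem:above}
Let $u$ be a minimiser and let $B$ be a ball with $\|u\|_\infty|B|<1$. Let $\phi\in C^2(\overline B)$ satisfy $u\le\phi^+$ on $\partial B$, $\Delta\phi\le-\lambda$ in $\{\phi>0\}$, and
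\[
|\nabla\phi|^2+2\|u\|_\infty(\Delta\phi+\lambda)^+<(1-\|u\|_\infty|B|)^2\,Q\qquad\text{in }\{\phi\le0\}.
\]
Then $u\le\phi^+$ in $B$.
\end{lemma}

\begin{proof}
Put $\psi=(u-\phi^+)^+\in H^1_0(B)$, $v=u-\psi$ and $Z=B\cap\{u>0\ge\phi\}$. On $Z$ we have $\psi=u$ and $|\nabla u|^2\ge2\nabla\phi\cdot\nabla\psi-|\nabla\phi|^2$. Hence
\[
D(u)-D(v)\ge\int_{B\cap\{\phi>0\}}|\nabla\psi|^2+2\int_B\nabla\phi\cdot\nabla\psi-\int_Z|\nabla\phi|^2 .
\]
Since $q(u)-q(v)=\int_ZQ$, inequality \eqref{eq:lagrange} gives
\[
\int_{B\cap\{\phi>0\}}|\nabla\psi|^2+\int_Z\big((1-\|u\|_\infty|B|)^2Q-|\nabla\phi|^2\big)\le2\int_B(\Delta\phi+\lambda)\psi .
\]
The right-hand side is at most $2\|u\|_\infty\int_Z(\Delta\phi+\lambda)^+$. Thus $|Z|=0$, and then $\nabla\psi=0$ a.e.\ in $B$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $u$ be a minimiser with $u(x_0)=0$. Let $\phi$ be of class $C^2$ near $x_0$, with $\phi(x_0)=0$ and $\nabla\phi(x_0)\ne0$.
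\begin{enumerate}[(a)]
\item If $\phi\le u$ near $x_0$, then $|\nabla\phi(x_0)|^2\le Q^*(x_0)$.
\item If $x_0\in\partial\{u>0\}$ and $u\le\phi$ on $\{u>0\}$ near $x_0$, then $|\nabla\phi(x_0)|^2\ge Q_*(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$ and $M>0$ define
\begin{equation}\label{eq:modified}
\phi_\pm=(1\pm\eta)\phi\mp M\phi^2\pm|x-x_0|^2.
\end{equation}
If $M$ is large, then $\Delta\phi_->0$ and $\Delta\phi_+<-\lambda$ near $x_0$. Near $x_0$ we also have $\phi_-+|x-x_0|^2\le\phi^+$, and $\phi_+-|x-x_0|^2\ge\phi$ wherever $\phi\ge0$.

Suppose that (a) fails. Choose $\eta$ small, then $M$ large, then $r$ small, and apply \eqref{eq:below} to $\phi_-+r^2$ in $B_r(x_0)$. On the set appearing on its right-hand side we have a.e.\ $|\nabla\psi|^2=|\nabla\phi_-|^2>(1+\int\psi)^2Q$. That set is therefore negligible, and so $\psi=0$. This contradicts $\psi(x_0)=r^2$.

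If (b) fails, Lemma~\ref{lem:above} applies to $\phi_+-r^2$ in $B_r(x_0)$. It shows that $u$ vanishes near $x_0$, a contradiction.
\end{proof}

\section{Setting and main results}\label{sec:setting}

Throughout the paper $d\ge1$, and $\Omega_0\subseteq\R^d$ is non-empty, bounded and open. The velocity law $F\colon[0,\infty)\to\R$ is locally Lipschitz and strictly increasing, with
\[
F(0)=-1,\qquad F(1)=0,\qquad \lim_{s\to\infty}F(s)=\infty.
\]
Other values of the volume, of the equilibrium slope and of $F(0)<0$ reduce to these by rescaling $x$, $u$ and $t$.

By a \emph{test function at} $(x_0,t_0)$, with $t_0>0$, we mean a function $\phi$ of class $C^2$ near that point, with $\phi(x_0,t_0)=0$ and $\nabla\phi(x_0,t_0)\ne0$. A \emph{backward neighbourhood} is a set of the form $B_r(x_0)\times(t_0-r,t_0]$.

\begin{defi}\label{def:GS}
Let $\Omega\subseteq\R^d\times(0,\infty)$ be open, with non-empty bounded slices, and let $K\subseteq\R^d\times[0,\infty)$ be a closed set containing $\Omega$. Put $w(\cdot,t)=w_{\Omega_t}$, $\lambda(t)=\lambda_{\Omega_t}$ and $u=\lambda w$. We call $(\Omega,K)$ a \emph{generalised solution} starting from $\Omega_0$ if:
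\begin{itemize}[leftmargin=1.4cm]
\item[\textup{(ID)}] $K_0=\overline{\Omega_0}$;
\item[\textup{(FP)}] for $0\le s\le t$ one has $\dist(\cdot,\Omega_t^c)\ge\dist(\cdot,\Omega_s^c)-(t-s)$, and for every $r>0$ there is $\sigma>0$ such that $K_t\subseteq K_s+B_r$ whenever $0\le t-s\le\sigma$;
\item[\textup{(SP)}] if $\phi$ is a test function at $(x_0,t_0)\notin\Omega$ and $\phi\le w$ in a backward neighbourhood, then
\[
\partial_t\phi\ge|\nabla\phi|\,F\big(\lambda_*(t_0)|\nabla\phi|\big)\quad\text{at }(x_0,t_0);
\]
\item[\textup{(SB)}] if $\phi$ is a test function at $(x_0,t_0)\in K$ and $w^*\le\phi$ on $K$ in a backward neighbourhood, then
\[
\partial_t\phi\le|\nabla\phi|\,F\big(\lambda^*(t_0)|\nabla\phi|\big)\quad\text{at }(x_0,t_0).
\]
\end{itemize}
\end{defi}

\begin{remark}
By the definition of $u$, the first two lines of \eqref{eq:model} hold at every positive time. Condition (FP) expresses finite propagation and, together with (ID), the attainment of the initial datum. Conditions (SP) and (SB) are the viscosity inequalities for $V=F(|\nabla u|)$, written for $w$ because $\lambda$ may jump.
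\end{remark}

We can now state the main results.

\begin{teo}\label{thm:existence}
There exists a generalised solution starting from $\Omega_0$ with the following properties. All the sets $K_t$ lie in a fixed ball, and $J(\Omega_t)\le J(\Omega_0)$ for every $t$. Inequality \eqref{eq:H} holds for all $x,y\in\R^d$ and $0<s<t$. The multiplier $\lambda$ is left-continuous and has at most countably many discontinuities, which are all downward jumps.
\end{teo}

For an integer $N\ge1$ set
\[
R_N=\Big(\frac{d+2}{N\omega_d}\Big)^{\frac1{d+1}},\qquad J_N=\frac{2d+2}{R_N}=N^{\frac1{d+1}}J_1 .
\]
Let $\mathcal S_N$ be the family of functions
\[
S(x)=\frac1{2R_N}\sum_{i=1}^N\big(R_N^2-|x-x_i|^2\big)^+,\qquad |x_i-x_j|\ge2R_N\ \text{ for }i\ne j.
\]
Each of them describes $N$ equal round drops, with total volume one, unit slope at the contact line and energy $J_N$.

\begin{teo}\label{thm:asymptotics}
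For the solution constructed in Theorem~\ref{thm:existence} there are an integer $N\ge1$ with $J_N\le J(\Omega_0)$, and functions $S(t)\in\mathcal S_N$, such that as $t\to\infty$
\[
\|u(t)-S(t)\|_{L^\infty}+\|u(t)-S(t)\|_{H^1}+|\Omega_t\triangle\{S(t)>0\}|\to0,\qquad\lambda(t)\to\frac d{R_N}.
\]
In particular, $N=1$ if $J(\Omega_0)<2^{1/(d+1)}J_1$.
\end{teo}

By a \emph{smooth solution} on $[0,T]$ we mean a family of bounded open sets $A_t$ with smooth boundary, depending smoothly on $t$ and solving \eqref{eq:model} classically.

\begin{teo}\label{thm:uniqueness}
Let $A_t$ be a smooth solution on $[0,T]$ with $A_0=\Omega_0$. Then every generalised solution starting from $\Omega_0$ satisfies $\Omega_t=A_t$ and $K_t=\overline{A_t}$ for all $t\in[0,T]$.
\end{teo}

\begin{remark}\label{rmk:limits}
We do not prove that $K=\overline\Omega$ after the first singularity. The set $K\setminus\overline\Omega$ would be a wet region of vanishing height, and this is why the solution is called generalised. We give no rate in Theorem~\ref{thm:asymptotics}, and we do not show that the centres converge. Finally, \eqref{eq:model} has a single multiplier, so distinct components share the same pressure. The variant in which each component keeps its own volume is not treated.
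\end{remark}

\subsection{Round drops}
Let $\Omega_0$ consist of $N$ balls with the same radius and with centres far apart. Concentric balls of radius $R(t)$ form a smooth solution precisely when
\[
\dot R=F\big((R_N/R)^{d+1}\big),
\]
and then $R(t)\to R_N$. By Theorem~\ref{thm:uniqueness} there is no other generalised solution. Hence every value of $N$ occurs in Theorem~\ref{thm:asymptotics}.

\section{Properties of generalised solutions}\label{sec:properties}

We first show that Definition~\ref{def:GS} selects the smooth solution when there is one.

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
For $|\eps|\le\eps_0$ small, let $A_t^\eps=\{\sd_{A_t}<\eps\}$, let $w^\eps(\cdot,t)$ be its torsion function, and let $\pi$ be the projection onto $\partial A_t$. By elliptic regularity $w^\eps$ is smooth in $(x,t,\eps)$ up to the boundary. Thus
\begin{equation}\label{eq:perturb}
|\lambda_{A_t^\eps}-\lambda_{A_t}|+\big||\nabla w^\eps(x,t)|-|\nabla w^0(\pi x,t)|\big|\le C|\eps|\qquad\text{for }x\in\partial A_t^\eps .
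\end{equation}
Let $\eps(t)=\eps_1e^{\Lambda t}$, where $\Lambda$ is a large constant and $\eps_1>0$ is so small that $\eps(T)<\eps_0$. We claim that
\begin{equation}\label{eq:sandwich}
\overline{A_t^{-\eps(t)}}\subseteq\Omega_t\quad\text{and}\quad K_t\subseteq A_t^{\eps(t)}\qquad\text{for all }t\in[0,T].
\end{equation}

By (ID) and (FP) this holds for small $t$, and it persists for a short while after any time at which it holds. Suppose that it first fails at $t_0$. By (FP) we still have $A_{t_0}^{-\eps(t_0)}\subseteq\Omega_{t_0}$ and $K_{t_0}\subseteq\overline{A_{t_0}^{\eps(t_0)}}$, and the same inclusions hold at times near $t_0$ with $\eps(t_0)+o(1)$. By the monotonicity of torsion functions,
\[
w^{-\eps(t)}\le w\le w^*\le w^{\eps(t)}\qquad\text{for }0<t\le t_0,
\]
and both $\lambda_*(t_0)$ and $\lambda^*(t_0)$ differ from $\lambda_{A_{t_0}}$ by at most $C\eps(t_0)$.

If the first inclusion in \eqref{eq:sandwich} fails, there is a point $x_0\in\partial A_{t_0}^{-\eps(t_0)}\setminus\Omega_{t_0}$. By Hopf's lemma, a smooth extension of $w^{-\eps(t)}$ across the boundary is admissible in (SP). If $V$ is the velocity of $A_t$ at $(\pi x_0,t_0)$, then (SP) and \eqref{eq:perturb} give
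\[
V-\Lambda\eps(t_0)\ge V-C\eps(t_0),
\]
with $C$ independent of $\Lambda$ and $\eps_1$. This is false for $\Lambda>C$. If the second inclusion fails, (SB) with an extension of $w^{\eps(t)}$ gives in the same way $V+\Lambda\eps(t_0)\le V+C\eps(t_0)$. So \eqref{eq:sandwich} holds.

Letting $\eps_1\to0$ we obtain $A_t\subseteq\Omega_t\subseteq K_t\subseteq\overline{A_t}$. Since $\Omega_t$ is open and $K_t$ is closed, the theorem follows.
\end{proof}

The next lemma is our substitute for the Helly argument of \cite{MRT}. It shows that, under \eqref{eq:H}, limits of torsion functions are again torsion functions of open sets.

\begin{lemma}\label{lem:compact}
Let $I$ be an open interval. For $t\in I$ let $\Omega^n_t$ be non-empty open subsets of a fixed ball, and put $w^n(\cdot,t)=w_{\Omega^n_t}$ and $\lambda^n(t)=\lambda_{\Omega^n_t}$. Assume that the $\lambda^n$ are uniformly bounded. Assume also that $w^n$ satisfies \eqref{eq:H} with a fixed constant whenever $s\ge\inf I+\tau_n$ and $t\ge s+2\tau_n$, where $\tau_n\to0$. Then, along a subsequence, the half-relaxed limits
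\[
w(x,t)=\liminf_{\substack{n\to\infty\\(y,s)\to(x,t)}}w^n(y,s),\qquad\overline w(x,t)=\limsup_{\substack{n\to\infty\\(y,s)\to(x,t)}}w^n(y,s)
\]
have the following properties.
\begin{enumerate}[(i)]
\item One has $\overline w=w^*$, and \eqref{eq:H} holds with $w^*(y,s)$ on the right-hand side and a larger constant.
\item The set $\Omega=\{w>0\}$ is open, and its compact subsets lie in $\{w^n>0\}$ for large $n$. For every $t\in I$ one has $\Omega_t\ne\emptyset$ and $w(\cdot,t)=w_{\Omega_t}$.
\item The function $\lambda(t)=\lambda_{\Omega_t}$ is left-continuous and $\lambda(t^+)\le\lambda(t)$, with equality outside a countable set. If $t_n\to t$, the cluster points of $\lambda^n(t_n)$ lie in $[\lambda_*(t),\lambda^*(t)]$. If $\lambda$ is continuous at $t$, then $w^n(t)\to w(t)$ in $H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $w^n(t)$ are bounded in $L^\infty\cap H^1$. We choose a subsequence such that $w^n(r)\to\widetilde w(r)$ in $L^2$ for every rational $r\in I$. Then $w(r)\le\widetilde w(r)\le\overline w(r)$ a.e.

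(i) Given $s<t$, take a rational $r$ in the middle third of $(s,t)$. We apply \eqref{eq:H} from points near $(y,s)$ to $(z,r)$, and from $(z,r)$ to points near $(x,t)$, and we average over $z\in B_\eps(y)$. The averages of $w^n(r)$ converge along the whole subsequence. Letting $n\to\infty$ and then $\eps\to0$ gives
\begin{equation}\label{eq:Hlimit}
w(x,t)\ge\overline w(y,s)-C(t-s)-C\,\frac{|x-y|}{t-s}.
\end{equation}
Taking $x=y$ and $t\downarrow s$ we get $\overline w\le w^*$. The opposite inequality holds because $\overline w$ is upper semicontinuous.

(ii) The first sentence follows from the definition of $w$. By \eqref{eq:Hlimit} and the lower semicontinuity of $w$,
\begin{equation}\label{eq:left}
w(x,t)=\lim_{s\uparrow t}w(x,s)=\lim_{s\uparrow t}\overline w(x,s).
\end{equation}
Hence $\widetilde w(r)\to w(t)$ in $L^2$ and weakly in $H^1$ as $r\uparrow t$ through rationals. In particular $\int w(t)>0$. The function $(\widetilde w(r)-2C(t-r))^+$ vanishes a.e.\ outside the compact set $\{\overline w(r)\ge2C(t-r)\}$, which lies in $\Omega_t$ by \eqref{eq:Hlimit}. So it belongs to $H^1_0(\Omega_t)$, and so does its weak limit $w(t)$.

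If a ball $B$ is compactly contained in $\Omega_t$, then $-\Delta w^n(r)=1$ in $B$ for $r$ near $t$ and $n$ large. Letting $n\to\infty$ and then $r\uparrow t$, interior estimates and \eqref{eq:left} show that $w(t)$ solves the same equation classically in $B$.

(iii) Let $m(t)=\int w(t)=1/\lambda(t)$. By \eqref{eq:Hlimit} and \eqref{eq:left}, the function $m(t)+Ct$ is non-decreasing and left-continuous for a suitable $C$, and $\int\overline w(t)\le m(t^+)$. By Fatou's lemma, the cluster points of $\int w^n(t_n)$ lie in $[m(t),m(t^+)]$. If $m(t)=m(t^+)$, then $w(t)=\overline w(t)$ a.e., so $w^n(t)\to w(t)$ a.e. The convergence is strong in $H^1$ because $\int|\nabla w^n(t)|^2=\int w^n(t)$ tends to $\int w(t)=\int|\nabla w(t)|^2$.
\end{proof}

We finally record that Weinberger's argument \cite{We} needs no regularity of the boundary.

\begin{lemma}\label{lem:rigid}
Let $U\ne\emptyset$ be bounded and open. If $|\nabla u_U|\le1$ a.e.\ and $d|U|\le(d+2)\lambda_U$, then $d|U|=(d+2)\lambda_U$. Moreover, for some $N$ one has $\lambda_U=d/R_N$, and $u_U$ agrees a.e.\ with an element of $\mathcal S_N$.
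\end{lemma}

\begin{proof}
Let $u$ be the Lipschitz representative of $u_U$, let $\lambda=\lambda_U$, and put $U'=\{u>0\}$, so that $|U'|=|U|$. Every $\zeta\in C_c^\infty(U')$ satisfies $|\zeta|\le Cu$, and so lies in $H^1_0(U)$. Hence $-\Delta u=\lambda$ in $U'$. The function $P=|\nabla u|^2+\frac{2\lambda}du$ satisfies
\[
\Delta P=2\Big|D^2u+\frac\lambda dI\Big|^2\ge0\ \text{ in }U',\qquad\limsup_{x\to\partial U'}P\le1 .
\]
Thus $P\le1$ in $U'$. On the other hand $\int_{U'}P=\frac{d+2}d\lambda\ge|U'|$. So equality holds, $P\equiv1$, and $D^2u=-\frac\lambda dI$ in $U'$. Each component of $U'$ is therefore a ball of radius $d/\lambda$. There are finitely many of them, say $N$, and $\int u=1$ gives $d/\lambda=R_N$.
\end{proof}

\section{Construction of generalised solutions}\label{sec:construction}

Define $G(v)=(F^{-1}(v))^2$ for $v\ge-1$ and $G(v)=0$ for $v<-1$. This function is continuous, non-decreasing and unbounded, and $G(0)=1$. Fix $\tau\in(0,1)$, and put $U_0=\Omega_0$ and $u_0=u_{\Omega_0}$. For $k\ge1$ set
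\begin{equation}\label{eq:Q}
Q_k(x)=\begin{cases}
0&\text{if }u_{k-1}(x)>\tau,\\
G\big(\sd_{U_{k-1}}(x)/\tau\big)&\text{otherwise.}
\end{cases}
\end{equation}
Among the minimisers of \eqref{eq:AC} with $Q=Q_k$, let $u_k$ be one for which $\int(1-e^{-|x|^2})u_k$ is least. Then put
\[
U_k=\{u_k>0\},\qquad\lambda_k=D(u_k),\qquad w_k=u_k/\lambda_k .
\]
By Lemma~\ref{lem:min} this step is well defined if $U_{k-1}$ is bounded, the set $U_k$ is open, and
\begin{equation}\label{eq:free}
\{u_{k-1}>\tau\}\cup\{\sd_{U_{k-1}}<-\tau\}\subseteq U_k .
\end{equation}
Since $Q_k\le1$ in $U_{k-1}$ and $Q_k\ge1$ outside, the cost $q$ associated with $Q_k$ satisfies
\begin{equation}\label{eq:cost}
q(v)-q(u_{k-1})=|\{v>0\}|-|U_{k-1}|+\int_{\{v>0\}\triangle U_{k-1}}|Q_k-1| .
\end{equation}
From now on, constants do not depend on $\tau$ and $k$.

\begin{prop}\label{prop:bounds}
The scheme is defined for all $k$, and the sets $U_k$ lie in a fixed ball $B_{\bar R}$. Moreover $u_k=u_{U_k}$, and $J(U_k)$ is non-increasing in $k$.
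\end{prop}

\begin{proof}
Using $u_{k-1}$ as a competitor, \eqref{eq:cost} gives
\[
\lambda_k+|U_k|\le\lambda_{k-1}+|U_{k-1}|\le J(\Omega_0).
\]
Let $\Omega_0\subseteq B_\rho$, let $H$ be an open half-space disjoint from $B_\rho$, and let $x\mapsto x'$ be the reflection in $\partial H$. We show by induction that
\begin{equation}\label{eq:reflection}
u_k(x')\ge u_k(x)\qquad\text{for }x\in H.
\end{equation}

This is trivial for $k=0$. Assume it for $k-1$, and let $x\in H$ and $y\in U_{k-1}$. If $y\in H$, then $y'\in U_{k-1}$ and $|x'-y'|=|x-y|$; otherwise $|x'-y|\le|x-y|$. Together with the symmetric argument for the complement, this gives $\sd_{U_{k-1}}(x')\le\sd_{U_{k-1}}(x)$. Hence $Q_k(x')\le Q_k(x)$.

Let $v$ be the polarisation of $u_k$, equal to $\min\{u_k(x),u_k(x')\}$ in $H$ and to the maximum outside. It has the same mass and Dirichlet energy as $u_k$, see \cite{BrS}, and $q(v)\le q(u_k)$. So $v$ is a minimiser. Since $|x'|<|x|$ in $H$, our selection rule forces $v=u_k$, which is \eqref{eq:reflection}.

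If $x\in U_k$ and $|y|\le|x|-2\rho$, the bisector of $x$ and $y$ has distance $\frac{|x|^2-|y|^2}{2|x-y|}\ge\rho$ from the origin. Thus $y\in U_k$ by \eqref{eq:reflection}. As $|U_k|\le J(\Omega_0)$, this bounds $|x|$. Finally, $u_k$ is continuous with compact support, so it lies in $H^1_0(U_k)$, and Lemma~\ref{lem:min} gives $w_k=w_{U_k}$.
\end{proof}

In particular, by comparison with $B_{\bar R}$ there are positive constants $\lambda_-$ and $M$ such that
\[
\lambda_-\le\lambda_k\le J(\Omega_0),\qquad w_k\le M,\qquad u_k\le M .
\]

\begin{prop}\label{prop:speed}
For every small $r>0$ there is $\sigma>0$ with the following property. If $U_k\cap B_{2r}(y)=\emptyset$, then $U_{k+j}\cap B_{r/2}(y)=\emptyset$ whenever $0\le j\tau\le\sigma$.
\end{prop}

\begin{proof}
Let $M|B_{2r}|\le1/2$. In $B=B_{2r}(y)$ consider
\[
g(x)=a\big(e^{-br^2}-e^{-b|x-y|^2}\big),\qquad b=4d/r^2 .
\]
For $a$ large we have $g\le-1$ in $\overline{B}_{r/2}(y)$, $g\ge M$ on $\partial B$, and $\Delta g\le-J(\Omega_0)$ in $B\setminus B_{r/2}(y)$. Let $\ell=\max_{\overline B}|\nabla g|$, so that $\ell\ge2/r$, and put $\phi_j=g+j\tau/\sigma$. We prove by induction that $u_{k+j}\le\phi_j^+$ in $B$ for $j\tau\le\sigma$, which gives the result.

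The case $j=0$ is the assumption. If $j\ge1$ and $\phi_j(x)\le0$, then $|x-y|\le r$ and $\phi_{j-1}(x)\le-\tau/\sigma$. By the inductive hypothesis $\dist(x,U_{k+j-1})\ge\tau/(\sigma\ell)$, and so $Q_{k+j}(x)\ge G(1/(\sigma\ell))$. If $\sigma$ is small, depending only on $r$ and the data, Lemma~\ref{lem:above} applies to $\phi_j$.
\end{proof}

We come to the main estimate.

\begin{prop}\label{prop:harnack}
There is a constant $C_1$ such that, for all $k,j\ge1$ and $x,y\in\R^d$,
\[
w_{k+j}(x)\ge w_k(y)-C_1j\tau-C_1\frac{|x-y|}{j\tau}.
\]
\end{prop}

\begin{proof}
Choose $C_1\ge M$ with $\lambda_-C_1>\sqrt{G(1)}$; note that $G(1)>1$. Fix $k$ and argue by induction on $j$. We may assume $s:=j\tau<1$, since otherwise the right-hand side is not positive. Put $L=C_1/s$ and suppose that
\[
\mu:=\max_{x,y}\big[w_k(y)-C_1s-L|x-y|-w_{k+j}(x)\big]>0 .
\]
Let the maximum be attained at $(x_0,x_0+z)$. The function $w_k(\cdot+z)-w_{k+j}$ is subharmonic in the bounded open set $U_{k+j}$, so we may take $x_0\notin U_{k+j}$. With $y_0=x_0+z$ we then have
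\[
w_k(y_0)=\mu+C_1s+L|z| .
\]
In particular $L|z|\le M$, whence $|z|\le s$. At the point $x_1=x_0+z/j$ there holds
\begin{equation}\label{eq:x1}
w_{k+j-1}(x_1)\ge\mu+C_1\tau .
\end{equation}
Indeed, for $j=1$ we have $x_1=y_0$. For $j\ge2$ this is the inductive hypothesis, because $C_1|x_1-y_0|/(s-\tau)=L|z|$.

If $z=0$, then \eqref{eq:x1} gives $u_{k+j-1}(x_0)>\tau$. By \eqref{eq:free} we get $x_0\in U_{k+j}$, a contradiction.

If $z\ne0$, the cone $L|z|-L|x-y_0|$ is smooth near $x_0$, vanishes at $x_0$, and lies below $w_{k+j}$ by the definition of $\mu$. Moreover, \eqref{eq:x1} shows that $\sd_{U_{k+j-1}}(x_0)\le|z|/j\le\tau$. By Lemma~\ref{lem:touch}(a),
\[
(\lambda_-C_1)^2\le(\lambda_{k+j}L)^2\le Q_{k+j}^*(x_0)\le G(1),
\]
against the choice of $C_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
Take $\tau_n\to0$ and, for the scheme with step $\tau_n$, set $\Omega^n_t=U_k$ when $k\tau_n\le t<(k+1)\tau_n$. By Helly's theorem we may assume that $J(\Omega^n_t)\to e(t)$ for all $t$, where $e$ is non-increasing and $e\le J(\Omega_0)$. By Propositions~\ref{prop:bounds} and~\ref{prop:harnack}, Lemma~\ref{lem:compact} applies on $(0,\infty)$. It provides a subsequence, together with $\Omega$, $w$ and $\lambda$. Let $K$ be the set of all cluster points of sequences $(x_n,t_n)$ with $x_n\in\Omega^n_{t_n}$. It is closed, it contains $\Omega$, and its slices lie in $\overline B_{\bar R}$.

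Inequality \eqref{eq:H} and the claims on $\lambda$ are contained in Lemma~\ref{lem:compact}. At continuity points of $\lambda$, parts (ii) and (iii) of that lemma give
\begin{equation}\label{eq:measure}
|\Omega_t|\le\lim_n|\Omega^n_t|=e(t)-\lambda(t).
\end{equation}
Since $\Omega$ is open and $\lambda$ is left-continuous, it follows that
\begin{equation}\label{eq:energy}
J(\Omega_t)\le e(t^-)\le J(\Omega_0)\qquad\text{for every }t>0.
\end{equation}

Proposition~\ref{prop:speed} gives (ID) and the second half of (FP). For the first half, let $\overline B_r(y)\subseteq\Omega_s$, so that $B_r(y)\subseteq\Omega^n_s$ for large $n$. By \eqref{eq:free}, for $t>s$ the set $\Omega^n_t$ contains the concentric ball of radius $r-(t-s)-\tau_n$. Thus $w^n(t)$ is bounded below by the torsion function of that ball, and in the limit $B_{r-(t-s)}(y)\subseteq\Omega_t$.

\smallskip
\emph{Proof of} (SP). We replace $\phi$ by $\phi_--(t-t_0)^2$, with $\phi_-$ as in \eqref{eq:modified}. This multiplies its first derivatives at $(x_0,t_0)$ by $1-\eta$, and we let $\eta\to0$ at the end. We may thus assume that $\Delta\phi>0$, and that $w-\phi$ has a strict minimum, equal to zero, at $(x_0,t_0)$ on $\overline B_r(x_0)\times[t_0-r,t_0]$. Put $V=\partial_t\phi/|\nabla\phi|$ and $\nu=\nabla\phi/|\nabla\phi|$, both evaluated at $(x_0,t_0)$.

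Along a subsequence there are points $(y_n,s_n)\to(x_0,t_0)$, with $s_n\in\tau_n\mathbb N$, such that $w^n(y_n,s_n)\to0$. Let $\mu_n$ be the minimum of $w^n-\phi$ over $x\in\overline B_r(x_0)$ and $t\in\tau_n\mathbb N\cap[t_0-r,s_n]$. Let it be attained at $(x_n,t_n)$, with $t_n=k\tau_n$. By the definition of $w$ and by strictness, $(x_n,t_n)\to(x_0,t_0)$ and $\mu_n\to0$. Since $\Delta(w_k-\phi)<0$ in $U_k$, we have $x_n\notin U_k$. Hence $\phi_n=\phi+\mu_n$ vanishes at $(x_n,t_n)$, and uniformly for bounded $h$
\begin{equation}\label{eq:taylor}
\phi_n(x_n+\tau_nh,t_n-\tau_n)=\tau_n|\nabla\phi(x_0,t_0)|\,\big(h\cdot\nu-V+o(1)\big).
\end{equation}
The points of $B_r(x_0)$ where $\phi_n(\cdot,t_n-\tau_n)>0$ belong to $U_{k-1}$. So \eqref{eq:taylor} gives $\sd_{U_{k-1}}(x_n)\le\tau_n(V+o(1))$, and Lemma~\ref{lem:touch}(a) yields
\[
\lambda_k^2|\nabla\phi(x_n,t_n)|^2\le G(V+o(1)).
\]
By Lemma~\ref{lem:compact}(iii), in the limit $0<(\lambda_*(t_0)|\nabla\phi|)^2\le G(V)$. This means $V\ge F(\lambda_*(t_0)|\nabla\phi|)$.

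\smallskip
\emph{Proof of} (SB). Using now $\phi_++(t-t_0)^2$, we may assume that $\Delta\phi<-1$, and that $w^*-\phi$ has a strict maximum, equal to zero, at $(x_0,t_0)$ on the part of $K$ in the same cylinder. Along a subsequence choose $(y_n,s_n)\to(x_0,t_0)$ with $s_n\in\tau_n\mathbb N$ and $y_n\in\Omega^n_{s_n}$. Let $\mu_n$ be the maximum of $w^n-\phi$ over $t\in\tau_n\mathbb N\cap[t_0-r,s_n]$ and $x\in\overline B_r(x_0)\cap\overline{\Omega^n_t}$.

Since $\overline w=w^*$, the maximum points $(x_n,t_n)$, with $t_n=k\tau_n$, tend to $(x_0,t_0)$, and $\mu_n\to0$. Since $\Delta(w_k-\phi)>0$ in $U_k$, we have $x_n\in\partial U_k$. So $\phi_n=\phi+\mu_n$ again satisfies \eqref{eq:taylor}, and $w_{k-1}\le\phi_n(\cdot,t_n-\tau_n)$ in $U_{k-1}\cap B_r(x_0)$. We distinguish two cases.

Suppose that $u_{k-1}(x_n)\ge\tau_n$ for infinitely many $n$. Then $\tau_n\le\lambda_{k-1}\phi_n(x_n,t_n-\tau_n)$, and \eqref{eq:taylor} gives $\partial_t\phi(x_0,t_0)\le-1/\lambda^*(t_0)$. This implies (SB), because $sF(s)\ge-1$ for all $s\ge0$.

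Otherwise, for large $n$ we have $Q_k=G(\sd_{U_{k-1}}/\tau_n)$ near $x_n$, by the continuity of $u_{k-1}$. Now \eqref{eq:taylor} gives $\sd_{U_{k-1}}(x_n)\ge\tau_n(V-o(1))$. Passing to the limit in Lemma~\ref{lem:touch}(b) we get $G(V)\le(\lambda^*(t_0)|\nabla\phi|)^2$, whence $V\le F(\lambda^*(t_0)|\nabla\phi|)$. \qed

\subsection{Proof of Theorem~\ref{thm:asymptotics}}
The following two estimates replace the formal identity \eqref{eq:formal}. We write $\delta_k=J(U_k)-J(U_{k+1})$.

\begin{prop}\label{prop:dissipation}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item For every $L>1$ there is $C_L>0$ such that, if $\tau$ is small enough depending on $L$,
\[
\int\big(u_k(x+z)-u_k(x)-L|z|\big)^+dx\le C_L\,(|z|+\tau)\,\frac{\delta_k}\tau\qquad\text{for all }z\in\R^d.
\]
\item There is a function $\omega$, with $\omega(\eps)\to0$ as $\eps\to0$, such that for small $\tau$ and all $\eps\in(0,1)$,
\[
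\delta_k\le\eps^2\tau\quad\Longrightarrow\quad d|U_k|\le(d+2)\lambda_k+\omega(\eps).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $u=u_k$, $U=U_k$, $\lambda=\lambda_k$, $\delta=\delta_k$ and $Q=Q_{k+1}$. By \eqref{eq:cost} we have $D(u_{k+1})+q(u_{k+1})\ge D(u)+q(u)-\delta$. So $u$ is a $\delta$-minimiser of \eqref{eq:AC}, and \eqref{eq:lagrange} holds.

(a) Choose $\eps\in(0,1)$ with $G(\eps)\le L$, put $r=\eps\tau$, and define
\[
v(x)=\max_{|z|\le r}\big(u(x+z)-L|z|\big),\qquad\psi=v-u\ge0,\qquad Z=\{v>0\}\setminus U.
\]
The function $v$ is continuous with compact support. It satisfies $\Delta v\ge-\lambda$, being an upper envelope of subsolutions, and in particular $v\in H^1$. By the mean value inequality on balls of radius $\sqrt r$,
\[
v(x)\le|B_{\sqrt r}|^{-1}\int_{B_{\sqrt r+r}(x)}u+Cr .
\]
Integrating over $B_{\bar R+1}$ gives $\int v\le1+C\sqrt r$. So $(\int v)^2\le\sqrt L$ for small $\tau$.

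We claim that $|\nabla v|\ge L$ a.e.\ in $Z$. At $x\in Z$ the maximum is attained at some $z\ne0$, and
\[
v(y)\ge v(x)+L|z|-L|x+z-y|\qquad\text{for }y\in B_{|z|}(x+z).
\]
This ball has density $1/2$ at $x$. If $v$ is approximately differentiable at $x$, as it is almost everywhere, it follows that $\nabla v(x)\cdot z\ge L|z|$. The claim is proved.

Let $\Gamma=\Lag(u)-\Lag(v)$. Testing $\Delta v\ge-\lambda$ with $\psi$ gives
\[
\Gamma=\int|\nabla\psi|^2-2\int(\nabla v\cdot\nabla\psi-\lambda\psi)\ge\int|\nabla\psi|^2\ge L^2|Z|.
\]
Testing with $v$ gives $\Lag(v)\le-\lambda\int v$, and so $\Gamma\ge\lambda\int\psi$. On $Z$ we have $Q\le G(\eps)\le L$. Therefore \eqref{eq:lagrange} yields
\[
\Gamma\le\sqrt L\,(L|Z|+\delta)\le L^{-1/2}\,\Gamma+\sqrt L\,\delta .
\]
Hence $\int\psi\le C_L\delta$, which proves (a) for $|z|\le r$. For general $z$ we split the translation into $\lceil|z|/r\rceil$ equal ones.

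(b) Put $h=\eps\tau$, so that $\delta\le\eps h$. We shall use that
\begin{equation}\label{eq:trunc}
\int|\nabla\min\{u,a\}|^2=\lambda\int\min\{u,a\}\le Ca\qquad\text{for }a>0,
\end{equation}
and that, for $f\in H^1$ supported in $\overline B_{\bar R}$ and $p=1,2$,
\begin{equation}\label{eq:dilation}
\|f((1+h)\,\cdot)-f\|_{L^p}\le Ch\|\nabla f\|_{L^p}.
\end{equation}

Let $\rho=\dist(\cdot,U^c)$ and $E=\{x\in U:u\le h,\ \rho\le\tau/2\}$. On $E$ we have $Q\ge G(-1/2)>0$. The function $(u-h)^+$ has mass at least $1/2$ for small $\tau$, and $\Lag((u-h)^+)\le\Lag(u)+Ch$. Thus \eqref{eq:lagrange} gives $|E|\le Ch$. The function $\zeta=\min\{1,u/h+2\rho/\tau\}$ vanishes outside $U$ and equals one in $U\setminus E$. By \eqref{eq:trunc},
\[
\int|\nabla\zeta|\le h^{-1}|E|^{1/2}(Ch)^{1/2}+2|E|/\tau\le C .
\]
Let $U'=(1+h)^{-1}U$. Since $|U'|\le|U|$, from \eqref{eq:dilation} with $f=\zeta$ and $p=1$ we get
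\[
|U\triangle U'|\le2|U\setminus U'|\le2|E|+Ch\le Ch .
\]
From \eqref{eq:trunc}, and \eqref{eq:dilation} with $f=\min\{u,\tau\}$ and $p=2$, we also get
\[
|\{u>\tau\}\setminus U'|\le Ch^2/\tau=C\eps h .
\]
On $U\triangle U'$ we have $|\sd_U|\le\bar R\eps\tau$. So $|Q-1|\le\omega_0(\eps):=\max_{|s|\le\bar R\eps}|G(s)-1|$ there, except on $\{u>\tau\}\setminus U'$, where $|Q-1|=1$.

We now compare $u$ with the admissible function $(1+h)^du((1+h)\,\cdot)$, whose positivity set is $U'$. By \eqref{eq:cost},
\[
\lambda+|U|-\delta\le(1+h)^{d+2}\lambda+(1+h)^{-d}|U|+Ch\,(\omega_0(\eps)+\eps).
\]
Expanding in $h$ and dividing by $h$ gives (b), with $\omega(\eps)=C(\omega_0(\eps)+\eps)$.
\end{proof}

We pass these estimates to the limit. By Fatou's lemma, the function
\[
\gamma(t)=\liminf_n\frac{J(\Omega^n_t)-J(\Omega^n_{t+\tau_n})}{\tau_n}
\]
satisfies $\int_0^\infty\gamma\le J(\Omega_0)$. Let $t$ be a continuity point of $\lambda$ with $\gamma(t)<\infty$. Along a subsequence realising $\gamma(t)$, Proposition~\ref{prop:dissipation}, Lemma~\ref{lem:compact}(iii) and \eqref{eq:measure} give
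\begin{gather}
\int\big(u(x+z,t)-u(x,t)-L|z|\big)^+dx\le C_L|z|\,\gamma(t),\label{eq:lip}\\
\gamma(t)<\eps^2\quad\Longrightarrow\quad d\,(e(t)-\lambda(t))\le(d+2)\lambda(t)+\omega(\eps).\label{eq:poho}
\end{gather}

Let $e_\infty=\lim_{t\to\infty}e(t)$, and take any sequence $t_j\to\infty$. Up to a subsequence, $\gamma(t_j+\cdot)\to0$ a.e.\ in $(-1,1)$. We apply Lemma~\ref{lem:compact} once more, now to the functions $w(\cdot,t_j+\cdot)$ on $(-1,1)$, and we denote the limits by $w^\infty$, $\Omega^\infty$ and $\lambda^\infty$.

For a.e.\ $t\in(-1,1)$, letting $j\to\infty$ and then $L\downarrow1$ in \eqref{eq:lip} shows that $|\nabla u_{\Omega^\infty_t}|\le1$ a.e. Moreover, \eqref{eq:measure} and \eqref{eq:poho} give
\[
|\Omega^\infty_t|\le e_\infty-\lambda^\infty(t)\le\frac{d+2}d\,\lambda^\infty(t).
\]
By Lemma~\ref{lem:rigid} both inequalities are equalities. So, for some $N$, we have $\lambda^\infty(t)=d/R_N$ and $e_\infty=J_N$, and $w^\infty(t)$ agrees a.e.\ with a function $W_t\in\frac{R_N}d\mathcal S_N$. The identity $e_\infty=J_N$ shows that $N$ depends neither on $t$ nor on the sequence, and that $J_N\le J(\Omega_0)$.

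It remains to reach $t=0$. Take two such times $s<0<t$. By semicontinuity, $w^\infty(\cdot,t)\le W_t$ and $(w^\infty)^*(\cdot,s)\ge W_s$ everywhere. Hence Lemma~\ref{lem:compact}(i) yields
\[
W_s-C|s|\le w^\infty(\cdot,0)\le(w^\infty)^*(\cdot,0)\le W_t+Ct .
\]
The functions of $\mathcal S_N$ supported in $\overline B_{\bar R}$ form a compact set for uniform convergence. Let $s\uparrow0$ and $t\downarrow0$ along subsequences. The limits of $W_s$ and $W_t$ are ordered and have the same integral, so both equal $\frac{R_N}dS$ for some $S\in\mathcal S_N$. The two half-relaxed limits at time zero thus coincide with this continuous function, and $w(t_j)$ converges to it uniformly.

It follows that $\lambda(t_j)\to d/R_N$ and that $u(t_j)\to S$ uniformly. The convergence is strong in $H^1$, since $D(u(t_j))=\lambda(t_j)\to D(S)$. Compact subsets of $\{S>0\}$ eventually lie in $\Omega_{t_j}$, while \eqref{eq:energy} gives
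\[
\limsup_j|\Omega_{t_j}|\le J_N-d/R_N=|\{S>0\}| .
\]
So $|\Omega_{t_j}\triangle\{S>0\}|\to0$. Every sequence $t_j\to\infty$ has a subsequence with these properties, always with the same $N$, and the theorem follows. \qed

\end{document}
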